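\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\mt}{\mathbb{T}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\w}{\widehat}
\newcommand{\tb}{\tilde{b}}

\begin{document}

\title{A short proof of asymptotic stability and decay for incompressible MHD equations without viscosity or magnetic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the incompressible magnetohydrodynamic (MHD) equations on $\mt^n$, with only one of the two diffusions, near a constant magnetic field that is Diophantine with exponent $r$. Xie, Jiu and Liu {\it [Calc. Var. Partial Differential Equations 63 (2024), Paper No. 191]} proved that small mean-zero perturbations in $H^m$, $m>3(r+1)$, exist globally and decay at the same rate as solutions of the linearized system. We give a short and self-contained proof of this theorem. The nonlinear decay is deduced from the linear decay by starting Duhamel's formula at time $t/2$ and estimating the nonlinearity only in $L^2$. The linear decay comes from one exact identity for a $2\times2$ system. No nonlinear Lyapunov functional, eigenvalue analysis or frequency splitting is needed. The argument treats both diffusions at once and works for every real $m>2r+3+\frac n2$.
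\end{abstract}

\noindent{\bf MSC(2020):}\quad 35A01, 35B35, 35Q35, 76E25, 76W05.

\noindent{\bf Keywords:} Incompressible MHD equations, Diophantine condition, asymptotic stability, decay estimates.

\section{Introduction}

The subject of this paper is the incompressible MHD system on the torus $\mt^n=(\mr/2\pi\mz)^n$, $n\geq2$:
\begin{equation}\label{mhd}
\left\{\begin{array}{l}
\partial_t u-\mu\Delta u+u\cdot\nabla u+\nabla p=b\cdot\nabla b,\\
\partial_t b-\nu\Delta b+u\cdot\nabla b=b\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot b=0.
\end{array}\right.
\end{equation}
The unknowns are the velocity $u$, the magnetic field $b$ and the pressure $p$. For positive viscosity $\mu$ and magnetic diffusion $\nu$, the basic theory is in \cite{DL,ST}. When one coefficient vanishes, a background magnetic field can transfer dissipation to the undiffused unknown. This effect has been studied extensively since the work of Lin and Zhang \cite{LZ}; see \cite{PZZ} for periodic boxes. We take a constant background field $\tb\in\mr^n$ with the following property.

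\smallskip
\noindent{\bf Diophantine condition}: There are $r>n-1$ and $c>0$ such that
\begin{equation}\label{dio}
|\tb\cdot k|\geq c|k|^{-r}\qquad\text{for all }k\in\mz^n\setminus\{0\}.
\end{equation}

\noindent Almost every $\tb$ has this property (see \cite{CZZ}). Replacing $b$ by $\tb+b$ in \eqref{mhd} gives the perturbation system
\begin{equation}\label{pert}
\left\{\begin{array}{l}
\partial_t u-\mu\Delta u+u\cdot\nabla u+\nabla p=\tb\cdot\nabla b+b\cdot\nabla b,\\
\partial_t b-\nu\Delta b+u\cdot\nabla b=\tb\cdot\nabla u+b\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{array}\right.
\end{equation}

For $(\mu,\nu)=(1,0)$ or $(0,1)$, Chen, Zhang and Zhou \cite{CZZ} proved the asymptotic stability of \eqref{pert} in $H^m(\mt^3)$ with $m\geq4r+7$. Zhai \cite{Zhai} then lowered the regularity on $\mt^2$ in the case of magnetic diffusion. The result that we reprove is the main theorem of Xie, Jiu and Liu.

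\smallskip
\noindent{\bf Theorem [Xie--Jiu--Liu, \cite{XJL}].} {\it Let $n\geq2$, let $\tb$ satisfy \eqref{dio}, and let $(\mu,\nu)=(1,0)$ or $(0,1)$. If $m>3(r+1)$, then divergence-free, mean-zero data of sufficiently small size $\varepsilon$ in $H^m$ generate a unique solution of \eqref{pert} in $C([0,\infty);H^m)$. Its $H^m$ norm stays below $C\varepsilon$, and its $H^\alpha$ norm is at most $C(1+t)^{-\frac{m-\alpha}{2(r+1)}}$ for $r+1\leq\alpha\leq m$.}

\smallskip
Bie, Fang and Zhou \cite{BFZ} later obtained the same rates for $0\leq\alpha\leq m$. They assume that $m$ is an integer, with $m>2r+3+\frac n2$ if $(\mu,\nu)=(1,0)$ and $m>2r+4+\frac n2$ if $(\mu,\nu)=(0,1)$.

Both papers also find these rates for the linearized system
\begin{equation}\label{lin}
\partial_tU-\mu\Delta U=\tb\cdot\nabla B,\qquad
\partial_tB-\nu\Delta B=\tb\cdot\nabla U,\qquad (U,B)|_{t=0}=(U_0,B_0),
\end{equation}
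but they need a separate argument for the nonlinear decay. This suggests two questions.
\begin{enumerate}
\item Is the nonlinear theorem, with its exact rate, a direct consequence of the linear one?
\item Can the linear theorem be proved without computing the solution kernels?
\end{enumerate}
The answer to both is yes. We begin with the linear estimate, which is \cite[Theorem 1.1]{XJL} and is proved anew in Section \ref{sec:lin}.

\begin{theorem}\label{thm:lin}
Let $n\geq2$, let $\tb$ satisfy \eqref{dio}, and let $(\mu,\nu)=(1,0)$ or $(0,1)$. If $(U_0,B_0)\in H^s(\mt^n)$ has mean zero and $0\leq\alpha\leq s$, then the solution of \eqref{lin} obeys
\begin{equation}\label{lindecay}
\|(U,B)(t)\|_{H^\alpha}\leq C(1+t)^{-\frac{s-\alpha}{2(r+1)}}\|(U_0,B_0)\|_{H^s},\qquad t\geq0.
\end{equation}
\end{theorem}

From it we deduce the nonlinear statement.

\begin{theorem}\label{thm:main}
Let $n\geq2$, let $\tb$ satisfy \eqref{dio}, and let $(\mu,\nu)=(1,0)$ or $(0,1)$. For each real number
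\begin{equation}\label{m}
m>2r+3+\frac n2
\end{equation}
there are $\varepsilon_0,C>0$ with the following property. If $u_0,b_0\in H^m(\mt^n)$ are divergence-free, have mean zero, and satisfy
\[
\|u_0\|_{H^m}+\|b_0\|_{H^m}\leq\varepsilon\leq\varepsilon_0,
\]
then \eqref{pert} has a unique solution $(u,b)\in C([0,\infty);H^m(\mt^n))$, and
\begin{equation}\label{decay}
\|u(t)\|_{H^\alpha}+\|b(t)\|_{H^\alpha}\leq C\varepsilon(1+t)^{-\frac{m-\alpha}{2(r+1)}}\qquad\text{for all }t\geq0,\ 0\leq\alpha\leq m.
\end{equation}
\end{theorem}

\begin{remark}
Since $r>n-1\geq\frac n2$, every $m>3(r+1)$ satisfies \eqref{m}. The case $\alpha=m$ of \eqref{decay} is the uniform $H^m$ bound. Hence Theorem \ref{thm:main} contains the theorem of \cite{XJL} in full.
\end{remark}

\begin{remark}
For $(\mu,\nu)=(1,0)$, the threshold \eqref{m} is that of \cite{BFZ}, without the restriction to integers. For $(\mu,\nu)=(0,1)$ it is lower by one. We do not claim that it is optimal.
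\end{remark}

\noindent{\bf Methodology:} Write $z=(u,b)$, let $S(t)$ be the solution operator of \eqref{lin}, and let $N$ be the nonlinearity. The usual Duhamel formula does not directly give the rate \eqref{decay}, because $N$ is controlled in $H^{m-1}$ whereas \eqref{lindecay} would require it in $H^m$.

In \cite{XJL} the linear estimate is therefore not used for the nonlinear problem. The proof there differentiates an energy with a cross term along the nonlinear flow and absorbs the errors by Gagliardo--Nirenberg inequalities. It then splits the frequencies at a time-dependent radius and integrates against a time weight. In \cite{BFZ}, kernel bounds on several frequency regions control $\int_0^\infty\|\nabla z\|_{L^\infty}\dd t$, and a further argument gives the decay.

We avoid the loss of a derivative by writing
\begin{equation}\label{idea}
z(t)=S(t/2)\,z(t/2)+\int_{t/2}^tS(t-\tau)N(\tau)\,\dd\tau .
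\end{equation}
Everything that happens before time $t/2$ is now contained in $z(t/2)$. The ordinary energy estimate bounds $z(t/2)$ in $H^m$ with no loss, so the first term decays in $L^2$ at the full linear rate. In the integral, $\tau$ is comparable to $t$, so no decay is needed from $S$. It is enough that $S$ is bounded on $L^2$ and that $\|N\|_{L^2}\leq C\|\nabla z\|_{L^\infty}\|z\|_{L^2}$. One bootstrap (Lemma \ref{lem:boot}) then gives stability and decay together.

The individual tools are not new. Coupling a bounded high norm to a decaying low norm is the classical small-data scheme of \cite{KlP}, and it is also used in \cite{CZZ,XJL,BFZ}. Linear decay with loss of derivatives was combined with Duhamel's formula by Elgindi \cite{Elg} for the porous medium equation and by Joly and Laurent \cite{JL} for damped waves. Time windows $[t/2,t]$ are common in decay problems; see for instance \cite{BJPW}. Lemma \ref{lem:mode} is an explicit case of the Fourier-side Lyapunov method of \cite{SK,BZ}. Lemma \ref{lem:comm} is a well-known elementary variant of the Kato--Ponce estimate \cite{KP}. What we add is the observation that \eqref{idea} reduces the whole theorem to these two lemmas.

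Section \ref{sec:pre} fixes the notation and estimates the quadratic term. Theorem \ref{thm:lin} is proved in Section \ref{sec:lin} and Theorem \ref{thm:main} in Section \ref{sec:non}. No result from the papers cited above is used in the proofs.

\section{Preliminaries}\label{sec:pre}

We give $\mt^n$ total measure one and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_0$ for the inner product and norm of $L^2$. On mean-zero functions we use the equivalent $H^s$ norm
\[
\|f\|_s^2=\sum_{k\neq0}|k|^{2s}|\w f(k)|^2 .
\]
By \eqref{m} we can fix $\sigma$ such that
\begin{equation}\label{sigma}
\frac n2+1<\sigma<m-2(r+1).
\end{equation}
Constants $C$ depend only on $n,\tb,c,r$ and the Sobolev exponents. The H\"older and Cauchy--Schwarz inequalities give, for $0\leq\alpha\leq m$,
\begin{equation}\label{basic}
\|f\|_\alpha\leq\|f\|_0^{1-\frac\alpha m}\|f\|_m^{\frac\alpha m},\qquad
\|\nabla f\|_{L^\infty}\leq\sum_k|k||\w f(k)|\leq C\|f\|_\sigma .
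\end{equation}

Let $\cH^s$ be the space of pairs of real, mean-zero, divergence-free vector fields in $H^s$. Let $\Pi$ be the orthogonal projection of $L^2$ onto $\cH^0$. For $z=(u,b)$ and $y=(y_1,y_2)$, put
\begin{align*}
Lz&=(\mu\Delta u+\tb\cdot\nabla b,\ \nu\Delta b+\tb\cdot\nabla u),\\
Q(z,y)&=(b\cdot\nabla y_2-u\cdot\nabla y_1,\ b\cdot\nabla y_1-u\cdot\nabla y_2).
\end{align*}
System \eqref{pert} conserves the means of $u$ and $b$. For $z\in\cH^m$, the field $Q(z,z)$ has mean zero and its second component is divergence-free, so $\Pi$ only subtracts a pressure gradient from its first component. Thus \eqref{pert} is equivalent to
\begin{equation}\label{eq}
\partial_tz=Lz+\Pi Q(z,z),\qquad z(0)=z_0:=(u_0,b_0).
\end{equation}
For $z,y\in\cH^\sigma$, integration by parts and \eqref{basic} give
\begin{equation}\label{LQ}
\langle Lz,z\rangle=-\mu\|u\|_1^2-\nu\|b\|_1^2,\qquad
\langle Q(z,y),y\rangle=0,\qquad
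\|Q(y,z)\|_0\leq C\|y\|_0\|z\|_\sigma .
\end{equation}

The next lemma is the usual $H^m$ estimate for the quadratic term. We truncate the symbol only so that the lemma also yields continuity in time.

\begin{lemma}\label{lem:comm}
For $M\geq1$, let $\Gamma_M$ be the Fourier multiplier with symbol $\omega(k)=\min\{|k|^m,M^m\}$. Then, with $C$ independent of $M$,
\[
|\langle\Gamma_MQ(z,z),\Gamma_Mz\rangle|\leq C\|z\|_\sigma\|z\|_m^2\qquad\text{for all }z\in\cH^m .
\]
\end{lemma}

\begin{proof}
By the second identity in \eqref{LQ}, the left side equals $|\langle G,\Gamma_Mz\rangle|$, where $G=\Gamma_MQ(z,z)-Q(z,\Gamma_Mz)$. The mean value theorem gives
\[
|\omega(k)-\omega(l)|\leq\big||k|^m-|l|^m\big|\leq C|k-l|\big(|k-l|^{m-1}+|l|^{m-1}\big).
\]
Therefore
\begin{align*}
|\w G(k)|&\leq C\sum_l|\omega(k)-\omega(l)|\,|l|\,|\w z(k-l)||\w z(l)|\\
&\leq C\sum_l\big(|k-l|^m|l|+|k-l||l|^m\big)|\w z(k-l)||\w z(l)|.
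\end{align*}
Young's inequality $\ell^1*\ell^2\subset\ell^2$ and \eqref{basic} yield $\|G\|_0\leq C\|z\|_\sigma\|z\|_m$. Since $\|\Gamma_Mz\|_0\leq\|z\|_m$, the lemma follows.
\end{proof}

\section{Linear stability}\label{sec:lin}

\subsection{Decay of one Fourier mode}

Let $S(t)=\e^{tL}$ be the solution operator of \eqref{lin}, defined mode by mode. The following lemma is the only place where the Diophantine condition is used.

\begin{lemma}\label{lem:mode}
There is $\gamma>0$ such that, for all $k\neq0$ and $t\geq0$,
\[
|\w{S(t)f}(k)|\leq C\exp\big(-\gamma t|k|^{-2(r+1)}\big)|\w f(k)|.
\]
\end{lemma}

\begin{proof}
Let $V$ be the $k$-th Fourier coefficient of the diffused field and $W$ that of the other field. Put $a=\tb\cdot k$ and $\eta=a/|k|^2$, so that $|\eta|\leq|\tb|$. For either choice of $(\mu,\nu)$,
\[
V'=-|k|^2V+\ii aW,\qquad W'=\ii aV,\qquad\text{and hence}\qquad (W+\ii\eta V)'=-a\eta W .
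\]
With $J=\operatorname{Re}(\ii V\cdot\overline W)$, these equations give
\begin{gather*}
\tfrac12(|V|^2)'=-|k|^2|V|^2-aJ,\qquad \tfrac12(|W|^2)'=aJ,\\
\tfrac12(|W+\ii\eta V|^2)'=-a\eta|W|^2-a\eta^2J .
\end{gather*}
The terms containing $J$ cancel in the derivative of
\[
H=|V|^2+(1+\eta^2)|W|^2+|W+\ii\eta V|^2,
\]
and we obtain, using \eqref{dio} in the last step,
\[
\tfrac12H'=-|k|^2|V|^2-\frac{a^2}{|k|^2}|W|^2\leq-\frac{\min\{1,c^2\}}{|k|^{2(r+1)}}\big(|V|^2+|W|^2\big).
\]
Moreover $|V|^2+|W|^2\leq H\leq K(|V|^2+|W|^2)$ with $K=2(1+|\tb|^2)$. The lemma follows with $\gamma=\min\{1,c^2\}/K$ and $C=\sqrt K$.
\end{proof}

\subsection{Proof of the linear stability result}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Put $\theta=\frac{s-\alpha}{2(r+1)}$ and $\xi=t|k|^{-2(r+1)}$. Since $|k|\geq1$,
\[
(1+t)^\theta|k|^{\alpha-s}\e^{-\gamma\xi}\leq(1+\xi)^\theta\e^{-\gamma\xi}\leq C .
\]
Lemma \ref{lem:mode} and Plancherel's identity give $\|S(t)f\|_\alpha\leq C(1+t)^{-\theta}\|f\|_s$.
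\end{proof}

\section{Nonlinear stability}\label{sec:non}

\subsection{A priori estimates}

We work with Galerkin approximations, so that no local existence theory is needed. For $R\geq1$, let $\Pi_R$ be the orthogonal projection onto the finite-dimensional subspace of $\cH^0$ with frequencies $|k|\leq R$. In that subspace consider the ordinary differential equation
\begin{equation}\label{gal}
\partial_tz=Lz+\Pi_RQ(z,z),\qquad z(0)=\Pi_Rz_0 .
\end{equation}
By \eqref{LQ}, $\|z(t)\|_0$ does not increase, so the solution is global.

Pair the equation with $\Gamma_M^2z$, which is fixed by $\Pi_R$. Then \eqref{LQ} and Lemma \ref{lem:comm} give
\begin{equation}\label{energy}
\Big|\frac12\frac{\dd}{\dd t}\|\Gamma_Mz\|_0^2+\mu\|\Gamma_Mu\|_1^2+\nu\|\Gamma_Mb\|_1^2\Big|\leq C\|z\|_\sigma\|z\|_m^2 .
\end{equation}
The same computation applies to any solution of \eqref{eq} that is $C^1$ in time with values in $L^2$ and has $z(t)\in\cH^m$ for every $t$.

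The following lemma is the core of the proof.

\begin{lemma}\label{lem:boot}
There are $\varepsilon_0,C>0$, independent of $R$, such that if $\|z_0\|_m\leq\varepsilon\leq\varepsilon_0$, then the solution of \eqref{gal} satisfies
\begin{equation}\label{apriori}
\|z(t)\|_\alpha\leq C\varepsilon(1+t)^{-\frac{m-\alpha}{2(r+1)}}\qquad\text{for all }t\geq0,\ 0\leq\alpha\leq m .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\varepsilon>0$. Put $\beta=\frac m{2(r+1)}$ and
\[
X=X(T)=\sup_{0\leq t\leq T}\max\big\{\|z(t)\|_m,\ (1+t)^\beta\|z(t)\|_0\big\}.
\]
Let $0\leq t\leq T$. The interpolation inequality in \eqref{basic} gives
\begin{equation}\label{interp}
\|z(t)\|_\alpha\leq X(1+t)^{-\frac{m-\alpha}{2(r+1)}},\qquad 0\leq\alpha\leq m.
\end{equation}
For $\alpha=\sigma$ this is integrable in time by \eqref{sigma}, so
\begin{equation}\label{L1}
\int_0^T\|z(\tau)\|_\sigma\,\dd\tau\leq CX .
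\end{equation}

{\it The high norm.} For $M=R$ we have $\|\Gamma_Mz\|_0=\|z\|_m$. Integrating \eqref{energy} and using \eqref{L1}, we get
\begin{equation}\label{high}
\|z(t)\|_m^2\leq\varepsilon^2+CX^3 .
\end{equation}

{\it The low norm.} Duhamel's formula on $[t/2,t]$ reads
\[
z(t)=S(t/2)\,z(t/2)+\int_{t/2}^tS(t-\tau)\,\Pi_RQ(z,z)(\tau)\,\dd\tau .
\]
Apply Theorem \ref{thm:lin} with $(\alpha,s)=(0,m)$ to the first term and with $(\alpha,s)=(0,0)$ to the second. By the last bound in \eqref{LQ},
\[
\|z(t)\|_0\leq C(1+t)^{-\beta}\|z(t/2)\|_m+C\int_{t/2}^t\|z(\tau)\|_\sigma\|z(\tau)\|_0\,\dd\tau .
\]
On $[t/2,t]$ we have $\|z(\tau)\|_0\leq2^\beta X(1+t)^{-\beta}$. Hence \eqref{L1} gives
\begin{equation}\label{low}
(1+t)^\beta\|z(t)\|_0\leq C\|z(t/2)\|_m+CX^2 .
\end{equation}

{\it Closing the estimate.} By \eqref{high} and \eqref{low}, there is $C_0\geq1$, independent of $T$ and $R$, such that
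\[
X\leq C_0\big(\varepsilon+X^{3/2}+X^2\big).
\]
For small $\varepsilon_0$, this inequality excludes the value $X=2C_0\varepsilon$. Since $X(T)$ is continuous and $X(0)\leq\varepsilon$, we have $X(T)<2C_0\varepsilon$ for every $T$. Now \eqref{interp} gives \eqref{apriori}.
\end{proof}

\subsection{Proof of the nonlinear stability result}

It remains to let $R\to\infty$. This step is routine (compare \cite[Chapter 3]{MB}), and we include it for completeness.

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\it Existence and decay.} Let $z^R$ solve \eqref{gal}. By Lemma \ref{lem:boot}, $z^R(t)$ is bounded in $\cH^m$, uniformly in $R$ and $t$. Since $\sigma>2$, \eqref{gal} and \eqref{LQ} show that $\partial_tz^R$ is uniformly bounded in $L^2$. By the Arzel\`a--Ascoli theorem and \eqref{basic}, a sequence $z^{R_j}$ with $R_j\to\infty$ converges in $C([0,T];\cH^\sigma)$ for every $T$. Its limit $z$ satisfies \eqref{apriori} by Fatou's lemma, and this is \eqref{decay}.

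The maps $z\mapsto Lz$ and $z\mapsto Q(z,z)$ are continuous from $\cH^\sigma$ to $L^2$, and $\Pi_R\to\Pi$ strongly. We may therefore pass to the limit in the time-integrated form of \eqref{gal}. Thus $z\in C^1([0,\infty);L^2)$, and $z$ solves \eqref{eq}.

{\it Continuity in $H^m$.} Apply \eqref{energy} to $z$, integrate over $[t_1,t_2]$, and let $M\to\infty$. By monotone convergence, the function $D=\mu\|u\|_{m+1}^2+\nu\|b\|_{m+1}^2$ (in which the term with zero coefficient is omitted) is locally integrable, and
\[
\big|\|z(t_2)\|_m^2-\|z(t_1)\|_m^2\big|\leq2\int_{t_1}^{t_2}D\,\dd\tau+C(t_2-t_1).
\]
So $\|z(t)\|_m$ is continuous. Also, $z$ is bounded in $\cH^m$ and continuous in $L^2$, hence weakly continuous in $\cH^m$. These two facts give $z\in C([0,\infty);\cH^m)$.

{\it Uniqueness.} Let $z^*\in C([0,T];\cH^m)$ be another solution with the same data, and put $y=z-z^*$. Then $Q(z,z)-Q(z^*,z^*)=Q(z^*,y)+Q(y,z)$, and \eqref{LQ} gives
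\[
\frac12\frac{\dd}{\dd t}\|y\|_0^2\leq\langle Q(y,z),y\rangle\leq C\|z\|_\sigma\|y\|_0^2 .
\]
Since $y(0)=0$, Gr\"onwall's inequality yields $y=0$.
\end{proof}

\end{document}
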